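# A short proof of the Brown–Ciuperca theorem on compact Cuntz classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Ciuperca proved that a countably generated Hilbert module over a stably finite C\*-algebra has compact Cuntz class exactly when it is algebraically finitely generated and projective, and that such a module is determined up to isomorphism by its class. We derive this from one operator inequality and the fact that left invertible elements of a finite C\*-algebra are invertible. No scaling elements or quasitraces are used. We also simplify their counterexample for non-compact classes, and show that without finiteness a compact class need not contain a projection.

## 1. The theorem

A unital C\*-algebra is *finite* if all its isometries are unitary. As in [BC], a general C\*-algebra $A$ is *finite* if its unitization $\tilde A$ is finite, and *stably finite* if every $M_n(\tilde A)$ is finite. Separability is not assumed.

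For positive elements $a,b$ of a C\*-algebra, $a\precsim b$ means that $r_n^*br_n\to a$ for some sequence $(r_n)$ in the algebra. We write $a\sim b$ if $a\precsim b\precsim a$.

A Hilbert submodule $X\subset E$ is *compactly contained* in $E$ if some self-adjoint element of $\mathcal K(E)$ is the identity on $X$. For countably generated Hilbert $A$-modules, $[E]\le[F]$ means that every compactly contained submodule of $E$ is isomorphic to a compactly contained submodule of $F$. The resulting classes form the Cuntz semigroup $\mathrm{Cu}(A)$ of [CEI]. A class $x$ is *compact* if, for every increasing sequence $(x_n)$ with $x\le\sup_n x_n$, we have $x\le x_n$ for some $n$.

Put
$$H=\ell^2(A),\qquad B=\mathcal K(H)=A\otimes\mathcal K,\qquad H_a=\overline{aH}\quad(a\in B_+).$$
If $A$ is stable, then $\ell^2(A)\cong A$. In that case we take $H=B=A$, so that $H_a=\overline{aA}$.

**Theorem** (Brown–Ciuperca). *Let $A$ be stably finite, or stable and finite. For $a\in B_+$ the following are equivalent.*

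1. *$H_a$ is algebraically finitely generated and projective.*
2. *$[H_a]$ is compact in $\mathrm{Cu}(A)$.*
3. *$\sigma(a)\subset\{0\}\cup[\varepsilon,\infty)$ for some $\varepsilon>0$.*
4. *$a\sim p$ for some projection $p\in B$.*

*Moreover, let $E,F$ be countably generated Hilbert $A$-modules. Then $[E]$ is compact if and only if $E$ is algebraically finitely generated and projective. In that case $[E]=[F]$ implies $E\cong F$, and $[E]\le[F]$ implies that $E$ is isomorphic to a compactly contained submodule of $F$.*

This is [BC, Theorem 3.5 and Corollaries 3.3 and 3.4].

### Previous proofs

The equivalence (3)⇔(4) was first known in two special cases.

- For stable rank one it is [P, Proposition 3.12], a result that [PT] credits to Ara.
- For simple unital stably finite algebras it was proved by Perera and Toms [PT, Proposition 2.8]. Their argument, also used in [OT, Proposition 2.1], needs a faithful quasitrace, which need not exist in general.

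The recent survey [GP] treats compact classes in stable rank one (Proposition 4.14), after recalling the theory of scaling elements.

The simplest proof of the general theorem that I know is that of [BC], which builds on [CEI, Corollary 5]. It has three stages.

- A compact class without a spectral gap yields a module isomorphic to a proper, compactly contained submodule of itself.
- Such a module yields a *scaling element* of $A\otimes\mathcal K$, that is, an $x$ with $(x^*x)(xx^*)=xx^*\ne x^*x$.
- Two results of Blackadar and Cuntz [BlC] then give a scaling element in some $M_n(A)$, and an infinite projection in its unitization.

### What is new

The lemma in Section 2 replaces all three stages. Its proof uses only continuous functional calculus.

The element $w$ in that proof is inspired by the isometry $x+(1-x^*x)^{1/2}$ that Blackadar and Cuntz attach to a scaling element. The new point is that no exact relation has to be arranged. A single approximant $r$, taken directly from the definition of $\precsim$, combines with the positive and negative parts of $a-\lambda$ to give a left invertible element. Invertibility of that element forces invertibility of $a-\lambda$.

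The rest of the proof quotes only two foundational facts about the Cuntz semigroup. Both hold for all C\*-algebras, and both are also used in [BC].

## 2. The lemma

In a finite unital C\*-algebra,
$$w^*w\ \text{invertible}\quad\Longrightarrow\quad w\ \text{invertible},\tag{$*$}$$
because $w(w^*w)^{-1/2}$ is an isometry and hence a unitary.

**Lemma.** *Let $D$ be a finite unital C\*-algebra, $a\in D_+$ and $\lambda>0$. If some $r\in D$ satisfies*
$$\|a-r^*(a-\lambda)_+\,r\|<\lambda,$$
*then $\lambda\notin\sigma(a)$.*

*Proof.* Put $h=a-\lambda$ and
$$w=h_+^{1/2}\,r+h_-^{1/2}.$$
Since $h_+$ and $h_-$ are orthogonal and $h_-\ge-h=\lambda-a$,
$$w^*w=r^*h_+r+h_-\ \ge\ \lambda-(a-r^*h_+r)\ \ge\ \lambda-\|a-r^*h_+r\|\ >\ 0 .$$
By $(*)$, $w$ is invertible. But $w=|h|^{1/4}\big(h_+^{1/4}r+h_-^{1/4}\big)$. So the self-adjoint element $|h|^{1/4}$ is right invertible, hence invertible, and therefore $h$ is invertible. ∎

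The strict inequality cannot be relaxed, since $\|a-(a-\lambda)_+\|\le\lambda$ always holds.

## 3. Standard background

The two quoted facts are the following. In both, $A$ is an arbitrary C\*-algebra.

**(F1)** *Every countably generated Hilbert $A$-module is isomorphic to some $H_a$ with $a\in B_+$, and $a\mapsto[H_a]$ induces an order isomorphism from $(B_+/{\sim},\precsim)$ onto $\mathrm{Cu}(A)$.*

This identifies the two definitions of the Cuntz semigroup. See [CEI, Appendix] or [APT, Theorem 4.33].

**(F2)** *The class of $a\in B_+$ is compact if and only if $a\precsim(a-\varepsilon)_+$ for some $\varepsilon>0$.*

See [GP, Proposition 4.3], which is the positive-element form of part of [CEI, Theorem 1].

We also use two well-known elementary observations. Their proofs are included for completeness.

**(a)** *If $A$ is stably finite, then $\tilde B$ is finite.*

The subalgebras $D_n=M_n(A)+\mathbb C1$ have dense union in $\tilde B$. Each is finite, since it embeds unitally in $M_{n+1}(\tilde A)$. Given an isometry $s\in\tilde B$, choose $y$ in some $D_n$ with $\|s-y\|<1$. Then $\|1-s^*y\|<1$, so $s^*y$ is invertible. Hence $y^*y\ge(s^*y)^*(s^*y)$ is invertible in $\tilde B$, and so in $D_n$. By $(*)$, $y$ is invertible. Thus $s^*=(s^*y)y^{-1}$ is invertible, and $s$ is unitary.

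**(b)** *For any $A$, conditions (1) and (3) are equivalent. If they hold, then $p=\chi_{(0,\infty)}(a)$ is a projection in $B$ with $a\sim p$ and $H_a=pH$.*

Assume (3). The statements about $p$ follow from functional calculus. The finite-rank operators form a dense ideal in the unital algebra $\mathcal K(pH)$, so they include the identity. Thus there are $\xi_i,\eta_i\in pH$ with $\xi=\sum_{i=1}^n\xi_i\langle\eta_i,\xi\rangle$ for all $\xi\in pH$. This exhibits $pH$ as a direct summand of $\tilde A^n$, which is (1).

Assume (1), and let $\xi_1,\dots,\xi_n$ generate $H_a$. The map $\tilde A^n\to H_a$, $(c_i)\mapsto\sum\xi_ic_i$, is bounded and onto, hence open. Since $(1+ka)^{-1}\xi_i\to0$ as $k\to\infty$, some $(1+ka)^{-1}$ has norm at most $1/2$ on $H_a$. Restriction to $H_a$ is injective on $C^*(a)$, so it preserves the nonzero spectrum. Hence every nonzero $t\in\sigma(a)$ satisfies $(1+kt)^{-1}\le1/2$, that is, $t\ge1/k$.

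## 4. Proof of the theorem

The algebra $\tilde B$ is finite. This is the hypothesis if $A$ is stable and finite, and it follows from (a) if $A$ is stably finite.

**(2)⇒(3).** By (F2), $a\precsim(a-\varepsilon)_+$ for some $\varepsilon>0$. For each $\lambda\in(0,\varepsilon]$ we then have $a\precsim(a-\varepsilon)_+\precsim(a-\lambda)_+$. The definition of $\precsim$ supplies an $r$ as in the Lemma, so $\lambda\notin\sigma(a)$.

**(1)⇔(3)⇒(4).** This is (b).

**(4)⇒(2).** We have $p\sim\frac12p=(p-\frac12)_+$, so the class of $p$ is compact by (F2).

**Modules.** By (F1), $E\cong H_a$ for some $a$. So (1)⇔(2) shows that $[E]$ is compact exactly when $E$ is algebraically finitely generated and projective.

Suppose this is the case. By (b), $E\cong pH$ for a projection $p\in B$. In particular $E$ is compactly contained in itself, and the assertion about $[E]\le[F]$ follows from the definition of the order.

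If $[F]=[E]$, then likewise $F\cong qH$ for a projection $q\in B$, and $p\sim q$ by (F1). Choose $r\in B$ with $\|p-r^*qr\|<1$. Put $u=qrp\,(pr^*qrp)^{-1/2}$, with the inverse taken in $pBp$. Then $u^*u=p$ and $uu^*\le q$. Symmetrically, there is $v\in B$ with $v^*v=q$ and $vv^*\le p$.

The isometry $vu+1-p$ of $\tilde B$ is unitary, so $vuu^*v^*=p$. Hence $uu^*=v^*pv=q$, and $u\colon pH\to qH$ is an isomorphism. ∎

## 5. Two complements

The proof of the theorem is complete. The following examples show that neither compactness nor finiteness can be dropped.

### 5.1. Non-compact classes do not determine modules

This is the example of [BC, Section 4]. It is verified there using Voiculescu's homotopy invariance of quasidiagonality and the Kirchberg–Rørdam theory of non-simple purely infinite algebras. Neither is needed.

Let $D=\mathcal O_3\otimes\mathcal K$, $p=1\otimes e_{11}$ and $q=1\otimes(e_{11}+e_{22})$. Each of $p,q$ is Murray–von Neumann equivalent to a subprojection of the other. They are not Murray–von Neumann equivalent, since $[1]$ generates $K_0(\mathcal O_3)=\mathbb Z/2$ [C]. Put $A=C_0((0,1],D)$, $f(t)=tp$ and $g(t)=tq$.

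*The algebra $A$ is stably finite.* An isometry $s\in M_n(\tilde A)$ is a path of isometries with $s(0)\in M_n(\mathbb C)$. So $1-s(t)s(t)^*$ is a continuous path of projections starting at $0$, and it vanishes identically.

*We have $[H_f]=[H_g]$.* If $u^*u=p$ and $uu^*\le q$, then $r_n(t)=t^{1/n}u$ satisfies $r_n^*gr_n\to f$. By symmetry $f\sim g$, and (F1) applies.

*We have $H_f\not\cong H_g$.* Here we argue as in [BC]. An isomorphism would send $f$ to an element $x$ with $x^*x=f^2$ and $\overline{xA}=\overline{gA}$. Evaluating at $1$ gives $x(1)^*x(1)=p$ and $x(1)D=qD$. Thus $x(1)x(1)^*=q$, a contradiction.

### 5.2. A compact class that contains no projection

Question 5.3 of [BC] asks whether, for an arbitrary C\*-algebra, every compact class is the class of a projection. The answer is no. I do not know of an earlier source for the following example.

**Proposition.** *There are a separable C\*-algebra $A$ and an element $a\in A_+$ whose Cuntz class is compact but contains no projection of $A\otimes\mathcal K$.*

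*Proof.* Let $I$ be separable, stable, simple and purely infinite, with $K_1(I)\neq0$. For instance, $I=\mathcal O_3\otimes\mathcal O_3\otimes\mathcal K$ has $K_1(I)=\mathbb Z/2$ by the Künneth formula. Simplicity and pure infiniteness give $d\precsim c$ for all $c,d\in I_+$ with $c\ne0$.

Let $M$ be the multiplier algebra of $I$, and let $Q=M/I$. Since $I$ is stable, $K_0(M)=K_1(M)=0$ [Bl, §12.2]. The six-term exact sequence gives $K_0(Q)\cong K_1(I)\ne0$. Stability also provides arbitrarily many isometries in $Q$ with orthogonal ranges, so every projection in a matrix algebra over $Q$ is equivalent to one in $Q$. Hence some projection $P\in Q$ has $[P]\neq0$ in $K_0(Q)$.

Lift $P$ to a positive contraction $a\in M$. Let $A=I+\mathbb Ca$, the preimage of $\mathbb CP$ in $M$.

Suppose $a\otimes e_{11}\sim p$ for a projection $p\in A\otimes\mathcal K$. Then the image of $p$ in $(A/I)\otimes\mathcal K\cong\mathcal K$ has rank one, so it is Murray–von Neumann equivalent to $P\otimes e_{11}$. Thus $[P]$ lies in the image of $K_0(M)=0$, a contradiction.

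It remains to show that the class of $a$ is compact. We have $\frac12\in\sigma(a)$, since otherwise $\chi_{(1/2,\infty)}(a)$ would be a projection in $M$ lifting $P$. Let $\varphi\ge0$ be a continuous function that is nonzero exactly on $(\frac14,\frac34)$, and put
$$c=\varphi(a),\qquad b=4\,(a-\tfrac34)_+ .$$
Then $0\ne c\in I_+$, $a-b\in I_+$ and $bc=0$. In particular $a-b\precsim c$, and so
$$a\ \precsim\ b\oplus(a-b)\ \precsim\ b\oplus c\ \sim\ b+c\ \precsim\ (a-\tfrac14)_+ .$$
By (F2), the class of $a$ is compact. ∎

## References

Where an arXiv identifier is given, statement numbers refer to the arXiv version.

[APT] P. Ara, F. Perera and A. S. Toms, *K-theory for operator algebras. Classification of C\*-algebras*, Contemp. Math. 534 (2011), 1–71. arXiv:0902.3381.

[Bl] B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., Cambridge University Press, 1998.

[BlC] B. Blackadar and J. Cuntz, *The structure of stable algebraically simple C\*-algebras*, Amer. J. Math. 104 (1982), 813–822.

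[BC] N. P. Brown and A. Ciuperca, *Isomorphism of Hilbert modules over stably finite C\*-algebras*, J. Funct. Anal. 257 (2009), 332–339. arXiv:0811.0958.

[CEI] K. T. Coward, G. A. Elliott and C. Ivanescu, *The Cuntz semigroup as an invariant for C\*-algebras*, J. Reine Angew. Math. 623 (2008), 161–193. arXiv:0705.0341.

[C] J. Cuntz, *K-theory for certain C\*-algebras*, Ann. of Math. 113 (1981), 181–197.

[GP] E. Gardella and F. Perera, *The modern theory of Cuntz semigroups of C\*-algebras*, EMS Surv. Math. Sci. 13 (2026), 133–214. arXiv:2212.02290.

[OT] C. Ouseph and A. S. Toms, *Contractible Cuntz classes in $\mathcal Z$-stable C\*-algebras*. arXiv:2412.12366.

[P] F. Perera, *The structure of positive elements for C\*-algebras with real rank zero*, Internat. J. Math. 8 (1997), 383–405.

[PT] F. Perera and A. S. Toms, *Recasting the Elliott conjecture*, Math. Ann. 338 (2007), 669–702. arXiv:math/0601478.
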